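\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}^N}
\newcommand{\Z}{\mathbb{Z}^N}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\mass}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}

\title[Positive solutions without a rate of convergence]
{Positive solutions of nonlinear Schr\"odinger equations without a rate of convergence at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a positive finite energy solution of
\[
-\Delta u+Vu=Ku^{p-1}
\]
in $\mathbb{R}^N$ or in any exterior domain, where $N\ge2$, the exponent $p$ is subcritical, $-\Delta+V$ is coercive, and $V$ and $K$ tend to $1$ at infinity. The exponential decay condition of Bahri and Lions is replaced by the boundedness of $(V-1)_++(1-K)_+$ in $L^{N/(N-1)}$ on dyadic shells. No pointwise rate, smallness, sign or symmetry is assumed. In particular, when $V-1\in L^{3/2}(\mathbb{R}^3)$ and $K=1$, a positive solution exists if and only if $-\Delta+V$ is positive definite.
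\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the \emph{nonlinear Schr\"odinger equation}
\begin{equation}\tag{$\mathcal{P}$}\label{P}
\left\{
\begin{aligned}
&-\Delta u+Vu=Ku^{p-1}\qquad\text{in }\Omega,\\
&u\in H^1_0(\Omega),\quad u>0\ \text{ almost everywhere in }\Omega.
\end{aligned}\right.
\end{equation}
Here $N\ge2$, $\frac12-\frac1N<\frac1p<\frac12$, the open set $\Omega\subseteq\R$ is connected and has a bounded, possibly empty, complement, and $V,K:\R\to\mathbb{R}$ tend to $1$ at infinity.

When $\Omega=\R$, $0<\inf V\le V\le1$ and $K\ge1$, concentration-compactness gives a ground state \cite{Lions}. A repulsive perturbation destroys the ground state, and a solution has to be found at a higher energy level. V.~Benci and G.~Cerami found one outside a small obstacle \cite{BC}. A.~Bahri and Y.~Y.~Li treated $\Omega=\R$, $V=1$ and $K\ge1-Ce^{-(2+\delta)|x|}$ \cite{BLi}. A.~Bahri and P.-L.~Lions \cite{BL} reached arbitrary exterior domains and an arbitrary exponential rate, with the topological method of A.~Bahri and J.-M.~Coron \cite{BCo}. It has since remained open whether any condition on the rate of convergence is needed; see \cite{Cerami} for a survey.

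The results on slowly decaying potentials provide infinitely many positive solutions, but they need further structure: radial symmetry \cite{WY}, smallness \cite{CPS}, a prescribed algebraic expansion at infinity \cite{DWY,Recent}, or conditions on the derivatives of the potential \cite{MP}.

We show that the exponential rate can be replaced by an integral bound of arbitrary size. For $z\in\Z$ we write $Q_z=z+[-\frac12,\frac12)^N$. We take $r=\frac N2$ if $N\ge3$, and any $r>1$ if $N=2$.

\begin{theorem}\label{thm1}
Let $V\in L^r_{\mathrm{loc}}(\R)$ and $K\in L^\infty(\R)$ satisfy
\begin{itemize}
\item[$(H_1)$] $\|V-1\|_{L^r(Q_z)}+\|K-1\|_{L^\infty(Q_z)}\to0$ as $|z|\to\infty$,
\item[$(H_2)$] there exists $\gamma>0$ such that for every $u\in H^1_0(\Omega)$,
\[
\int_\Omega|\nabla u|^2+Vu^2\ge\gamma^2\int_\Omega|\nabla u|^2+u^2,
\]
\item[$(H_3)$] $\displaystyle\sup_{R\ge1}\ \sum_{\substack{z\in\Z\\R\le|z|\le2R}}\Bigl(\int_{Q_z}(V-1)_++(1-K)_+\Bigr)^{\frac N{N-1}}<\infty$.
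\end{itemize}
Then \eqref{P} has a solution.
\end{theorem}

By H\"older's inequality, $(H_3)$ holds when the $L^{N/(N-1)}$ norms of $(V-1)_++(1-K)_+$ on the shells $\{R<|x|<2R\}$ are bounded. It also holds when this function is at most $C(1+|x|)^{1-N}$ plus a function in $L^q(\R)$ with $1\le q\le\frac N{N-1}$. It imposes no rate: one may take $V=1+\sum_n\varepsilon_n\varphi(\cdot-x_n)$ with $0\le\varphi\in C_c(\R)$, $|x_n|=2^n$ and $\varepsilon_n\downarrow0$ arbitrarily slowly.

In dimensions two and three we obtain a complete answer in a Lebesgue class, which for $N=3$ is the customary class $L^{N/2}$.

\begin{theorem}\label{thm2}
Let $N\in\{2,3\}$, $\Omega=\R$, $K=1$ and $V-1\in L^{\frac N{N-1}}(\R)$. Then \eqref{P} has a solution if and only if $\int_{\R}|\nabla\varphi|^2+V\varphi^2>0$ for every $\varphi\in H^1(\R)\setminus\{0\}$.
\end{theorem}

These results do not settle the question in full: we do not know whether $(H_3)$ can be dropped altogether.

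The proof of Theorem~\ref{thm1} is by contradiction. If there is no solution, compactness fails only at the energy levels of $k$ bumps at infinity. The argument of \cite{BCo,BL} then shows that the family of all configurations of $k$ bumps on a large sphere is homologically nontrivial at the $k$-th level. With exponential decay, the attraction between the bumps puts this family strictly below that level when $k$ is large. Without it, the attraction on a large sphere can be much weaker than the potential.

We therefore bring the family from infinity to a fixed bounded region, where the bumps overlap, along the level sets of a Morse function. On the way, the total effect of the potential has to stay below the energy of one bump, however large $k$ is. Round spheres do not achieve this under $(H_3)$. We adapt the level sets to the potential and let their topology change. The construction uses nested dissection \cite{LRT} and geometric separators \cite{MTTV,HP}; it is a discrete relative of the width--volume inequalities in \cite{Guth,GL}.

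Section~\ref{s2} contains the variational setting and an energy estimate that is uniform in the number of bumps. The Morse function is built in Section~\ref{s3}. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{s4} and~\ref{s5}.

\section{Preliminaries and energy estimates}\label{s2}

In Sections~\ref{s2}--\ref{s4} we assume $(H_1)$--$(H_3)$. We extend functions of $H^1_0(\Omega)$ by zero and set
\[
\|u\|^2=\int_{\R}|\nabla u|^2+u^2,\qquad
\|u\|_V^2=\int_{\R}|\nabla u|^2+Vu^2,\qquad
P(u)=\int_{\R}Ku_+^p .
\]
By $(H_1)$, the function $V-1$ is the sum of a bounded function with compact support and of a function whose norms in $L^r(Q_z)$ are uniformly as small as we wish. The Sobolev inequality on each cube and Rellich's theorem show that
\begin{equation}\label{compact}
u\mapsto(V-1)u\ \text{ is compact from }H^1(\R)\text{ to }H^{-1}(\R).
\end{equation}
In particular, by $(H_2)$, $\|\cdot\|_V$ is an equivalent norm on $H^1_0(\Omega)$.

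Let $I(u)=\frac12\|u\|_V^2-\frac1pP(u)$. Testing against $u_-$ shows that a critical point of $I$ is nonnegative. By the strong maximum principle for locally integrable potentials \cite{BP}, it is either zero or a solution of \eqref{P}.

The equation $-\Delta w+w=w^{p-1}$ has, up to translations, exactly one positive solution $w\in H^1(\R)$. We take it radial, and then $w(x)\le Ce^{-|x|}$ \cite{GNN,Kwong}. We put $m=\|w\|^2=\int_{\R}w^p$ and work with
\[
\Sigma=\{u\in H^1_0(\Omega):\|u\|_V=1,\ P(u)>0\},\qquad
J(u)=\frac1m\,P(u)^{-\frac2{p-2}} .
\]
For $u\in\Sigma$ we have
\begin{equation}\label{fibre}
\sup_{t>0}I(tu)=\Bigl(\frac12-\frac1p\Bigr)m\,J(u),
\end{equation}
and the supremum is infinite when $u\neq0$ and $P(u)\le0$. We write $J^b=\{u\in\Sigma:J(u)<b\}$. The functional $J$ is of class $C^2$ and has a positive lower bound. The sets $\{J\le b\}$ are complete, and the gradient $\nabla J$ on $\Sigma$, taken with respect to $\|\cdot\|_V$, is bounded on them. Thus the negative gradient flow $(h_t)_{t\ge0}$ is defined for all positive times.

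We use the classical splitting theorem, combined with the uniqueness of $w$.

\begin{proposition}[\cite{Lions,BC,BL}]\label{split}
Let $(v_n)$ be bounded in $H^1(\R)$, with $-\Delta v_n+v_n-(v_n)_+^{p-1}\to0$ in $H^{-1}(\R)$. Along a subsequence, there are $k\ge0$ and points $y_n^1,\dots,y_n^k$ whose mutual distances tend to infinity such that $v_n-\sum_{i=1}^kw(\cdot-y_n^i)\to0$ in $H^1(\R)$.
\end{proposition}

For $k\ge1$ and $\delta>0$, let $\mathcal U^k_\delta$ be the open set of those $u\in\Sigma$ for which there are points $y_1,\dots,y_k\in\R$ such that
\begin{equation}\label{U}
\Bigl\|u-\frac1{\sqrt{km}}\sum_{i=1}^kw(\cdot-y_i)\Bigr\|<\delta,\qquad
|y_i|>\frac1\delta,\qquad |y_i-y_j|>\frac1\delta\quad(i\ne j).
\end{equation}

\begin{lemma}\label{PS}
Assume that \eqref{P} has no solution. If $u_n\in\Sigma$, $J(u_n)\to c\in\mathbb{R}$ and $\nabla J(u_n)\to0$, then $c$ is a positive integer $k$, and for each $\delta>0$ we have $u_n\in\mathcal U^k_\delta$ when $n$ is large. Moreover, $J\ge1$ on $\Sigma$.
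\end{lemma}

\begin{proof}
It suffices to argue along subsequences. The functions $v_n=\sqrt{mJ(u_n)}\,u_n$ are bounded and satisfy $I'(v_n)\to0$. Their weak limit is a critical point of $I$, so it is zero. By \eqref{compact}, $(H_1)$ and Rellich's theorem, $\|v_n\|^2\to mc>0$ and
\begin{equation}\label{limit}
\int_{\R}\nabla v_n\cdot\nabla\varphi+v_n\varphi-(v_n)_+^{p-1}\varphi=o(1)\|\varphi\|
\end{equation}
uniformly in $\varphi\in H^1_0(\Omega)$. Taking $\varphi=\chi^2v_n$ with $\chi\in C_c^\infty(\R)$, we get $v_n\to0$ in $H^1_{\mathrm{loc}}(\R)$. As $\R\setminus\Omega$ is bounded, \eqref{limit} therefore holds for all $\varphi\in H^1(\R)$. Proposition~\ref{split} gives $c=k$, and $|y^i_n|\to\infty$ because $v_n\rightharpoonup0$.

Finally, every trajectory of the gradient flow contains such a sequence $(u_n)$, so $J\ge1$.
\end{proof}

We now define the test functions. Fix $\zeta\in C^\infty(\R,[0,1])$ that vanishes near $\R\setminus\Omega$ and equals $1$ outside a ball. Set
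\[
W=(V-1)_++|\nabla\zeta|^2+(1-K\zeta^p)_+,\qquad
\eta(z)=\int_{\R}W(x)e^{-|x-z|}\,dx\quad(z\in\Z).
\]
With $s=\frac N{N-1}$, the \emph{mass} of a set $E\subset\Z$ is $\mass(E)=\sum_{z\in E}\eta(z)^s$.

\begin{lemma}\label{eta}
We have $\eta(z)\to0$ as $|z|\to\infty$, and
\[
M:=\sup_{R\ge1}\mass(\{z\in\Z:R<|z|_\infty\le2R\})<\infty .
\]
\end{lemma}

\begin{proof}
The numbers $a_z=\int_{Q_z}W$ tend to $0$ by $(H_1)$, and $\eta(z)\le C\sum_{z'}a_{z'}e^{-|z-z'|}$. This gives the first claim. Let $R<|z|_\infty\le2R$. The part of the sum where $R/2\le|z'|_\infty\le4R$ is bounded in $\ell^s$, uniformly in $R$, by Young's inequality and $(H_3)$. The remaining part is at most $Ce^{-R/4}$ for each such $z$.
\end{proof}

Given an integer $\ell\ge1$, we partition $\Z$ into the \emph{blocks} $\ell z+\{0,\dots,\ell-1\}^N$ and define the \emph{cost} of a finite set $E\subset\Z$ by
\[
c_\ell(E)=\sum_{\text{blocks }B\text{ meeting }E}\ \max_{z\in E\cap B}\eta(z).
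\]
The cost is monotone and subadditive.

Let $\mu=\sum_i\alpha_i\delta_{y_i}$ be a probability measure with finite support $Y\subset\R$. We set
\[
f(\mu)=\frac{\zeta\,(w*\mu)}{\|\zeta\,(w*\mu)\|_V},\qquad
w_Y=\max_{y\in Y}w(\cdot-y),\qquad
E(Y)=\{z\in\Z:Q_z\cap Y\ne\emptyset\}.
\]
The map $f$ is continuous for the weak topology on measures carried by a fixed compact set.

\begin{proposition}\label{energy}
There are positive constants $C_0$, $\eta_0$ and $\eta_\ell\le\eta_0$ for $\ell\ge1$, all independent of $\mu$ and of $\#Y$, with the following properties.
\begin{itemize}
\item[(i)] If $\eta\le\eta_0$ on $E(Y)$, then $f(\mu)\in\Sigma$ and
\[
J(f(\mu))\le\frac1m\int_{\R}w_Y^p+C_0\sum_{z\in E(Y)}\eta(z).
\]
\item[(ii)] If $\eta\le\eta_\ell$ on $E(Y)$, then $J(f(\mu))\le\#Y+C_0\,c_\ell(E(Y))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u=t\,w*\mu$ with $t>0$. Then $0\le-\Delta u+u=t\,w^{p-1}*\mu\le w_Y^{p-2}u$. Since $\|\zeta u\|^2=\int\zeta^2u(-\Delta u+u)+|\nabla\zeta|^2u^2$, we get
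\begin{equation}\label{e1}
I(\zeta u)\le\int_{\R}\frac12\bigl(w_Y^{p-2}+W\bigr)u^2-\frac1p(1-W)u^p .
\end{equation}
Put $b_z=t\mu(Q_z)$. Then $u(x)\le C\sum_zb_ze^{-|x-z|}$ everywhere, and $b_z\le Cu$ on $Q_z$. As $\sum_ze^{-|x-z|}$ is bounded, H\"older's inequality gives $u(x)^q\le C\sum_zb_z^qe^{-|x-z|}$ for $q\in\{2,p\}$. Hence
\[
\int_{\R}Wu^q\le C\sum_z\eta(z)b_z^q\le\int_{\R}gu^q,\qquad\text{where } g=C_1\sum_{z\in E(Y)}\eta(z)\mathbf 1_{Q_z}
\]
and $C_1$ depends only on $N$ and $p$. Take $\eta_0=1/(2C_1)$, so that $g\le\frac12$. We replace $W$ by $g$ in \eqref{e1} and maximize the integrand over the value of $u$ at each point. Since $w_Y\le\|w\|_\infty$, this yields
\[
I(\zeta u)\le\Bigl(\frac12-\frac1p\Bigr)\int_{\R}\bigl(w_Y^{p-2}+g\bigr)^{\frac p{p-2}}(1-g)^{-\frac2{p-2}}
\le\Bigl(\frac12-\frac1p\Bigr)\int_{\R}\bigl(w_Y^p+Cg\bigr).
\]
Assertion (i) follows from \eqref{fibre}.

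For $d>0$ let
\[
\kappa(d)=\frac1m\inf_{|y|\le d}\int_{\R}\min\{w,w(\cdot-y)\}^p>0 .
\]
Adding a point to $Y$ increases $\frac1m\int w_Y^p$ by at most $1$. If the new point is within distance $d$ of a point already in $Y$, the increase is at most $1-\kappa(d)$.

For each block $B$ meeting $E(Y)$, select one point of $Y$ in a cube $Q_z$ such that $z$ maximizes $\eta$ on $E(Y)\cap B$. Each of the other $n$ points of $Y$ is within distance $\ell\sqrt N$ of a selected one. Therefore
\[
\frac1m\int_{\R}w_Y^p\le\#Y-n\,\kappa(\ell\sqrt N),\qquad
\sum_{z\in E(Y)}\eta(z)\le c_\ell(E(Y))+n\,\eta_\ell .
\]
Assertion (ii) follows with $\eta_\ell=\min\{\eta_0,\kappa(\ell\sqrt N)/C_0\}$.
\end{proof}

\section{Nested dissection method}\label{s3}

The purpose of this section is to construct the hypersurfaces along which the bumps will be moved.

\begin{proposition}\label{sweep}
There exist an integer $k\ge2$, a Morse function $F:\R\to\mathbb{R}$ and a regular value $t_0$ of $F$ such that
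\begin{itemize}
\item[(i)] distinct critical points of $F$ have distinct values, and outside a ball $F$ is radial, has positive radial derivative and tends to $+\infty$;
\item[(ii)] if $t\ge t_0$ and $\mu$ is a probability measure on $F^{-1}(t)$ with $n\le k$ atoms, then $f(\mu)\in\Sigma$ and $J(f(\mu))\le n+\frac14$;
\item[(iii)] if in addition $t=t_0$, then $J(f(\mu))\le k-1$.
\end{itemize}
\end{proposition}

In this section the constants $C$ depend only on $N$. We call $z,z'\in\Z$ \emph{neighbours} if $|z-z'|_\infty\le1$; each point is its own neighbour. We write $S(z,R)=\{z'\in\Z:|z'-z|_\infty=R\}$.

\begin{lemma}\label{sphere}
Let $\Lambda\subset\Z$ be finite, $z\in\Z$, and let $R\ge1$ be an integer. There is an integer $R'\in(R,2R]$ such that
\[
c_\ell\bigl(\Lambda\cap S(z,R')\bigr)\le C\Bigl(\Bigl(\frac1\ell+\frac1R\Bigr)\mass(\Lambda)\Bigr)^{1/s}.
\]
\end{lemma}

\begin{proof}
We may assume $\mass(\Lambda)>0$. Let $\beta=\frac1\ell+\frac1R$ and $t>0$. Each $S(z,R')$ meets at most $C(R\beta)^{N-1}$ blocks, so its points with $\eta\le t$ cost at most $Ct(R\beta)^{N-1}$. The sum of $\eta$ over $\Lambda\cap\{\eta>t\}$ is at most $t^{1-s}\mass(\Lambda)$. Since the $R$ sets $S(z,R')$ are disjoint, one of them satisfies
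\[
c_\ell\bigl(\Lambda\cap S(z,R')\bigr)\le Ct(R\beta)^{N-1}+\frac{t^{1-s}\mass(\Lambda)}R .
\]
We conclude by choosing $t^s=\mass(\Lambda)R^{-N}\beta^{1-N}$.
\end{proof}

Given an enumeration of a finite set $\Lambda\subset\Z$, its \emph{$j$-th front} is the set of points of rank at most $j$ that have in $\Lambda$ a neighbour of rank at least $j$.

\begin{lemma}\label{dissect}
Let $\Lambda\subset\Z$ be finite, with $\eta\le\bar\eta$ on $\Lambda$. There is an enumeration of $\Lambda$ all of whose fronts cost at most
\[
C\Bigl(\frac{\mass(\Lambda)}\ell\Bigr)^{1/s}+C\ell^{N-1}\bar\eta .
\]
\end{lemma}

\begin{proof}
If $\mass(\Lambda)=0$, any enumeration works. Otherwise let $\theta=\frac12\,5^{-N}$. Let $R\ge0$ be the least integer such that, for some $z\in\Z$, the part of $\Lambda$ in the cube $\{|z'-z|_\infty\le R\}$ has mass at least $\theta\mass(\Lambda)$.

We partition $\Lambda$ into $\Gamma$, $\Lambda_1$ and $\Lambda_2$. If $R=0$, we take $\Gamma=\{z\}$ and $\Lambda_1=\emptyset$. If $R\ge1$, we take $\Gamma=\Lambda\cap S(z,R')$ as in Lemma~\ref{sphere}, and let $\Lambda_1$ and $\Lambda_2$ be the parts of $\Lambda$ inside and outside $S(z,R')$. The lattice cube of radius $2R$ is covered by $5^N$ cubes of radius $R-1$, so $\mass(\Lambda_1)\le\frac12\mass(\Lambda)$ by the minimality of $R$. In both cases no point of $\Lambda_1$ is a neighbour of a point of $\Lambda_2$, and
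\begin{equation}\label{d1}
\mass(\Lambda_i)\le(1-\theta)\mass(\Lambda)\quad(i=1,2),\qquad c_\ell(\Gamma)\le C\mass(\Lambda)^{1/s}.
\end{equation}
Put $\mass_0=(2\ell)^N\bar\eta^{\,s}/\theta$. If $R<\ell$, then $\mass(\Lambda)\le\mass_0$. Lemma~\ref{sphere} therefore also gives
\begin{equation}\label{d2}
c_\ell(\Gamma)\le C\bigl(\mass(\Lambda)/\ell\bigr)^{1/s}\qquad\text{if }\mass(\Lambda)>\mass_0 .
\end{equation}

We enumerate first $\Gamma$, then $\Lambda_1$, then $\Lambda_2$, the last two recursively. A front of $\Lambda$ is contained in the union of $\Gamma$ and of at most one front of $\Lambda_1$ or of $\Lambda_2$. Up to a set of cost zero, it is thus contained in the union of the separators $\Gamma$ of one nested chain of pieces. By \eqref{d1}, the masses decrease geometrically along this chain. The pieces of mass larger than $\mass_0$ contribute at most $C(\mass(\Lambda)/\ell)^{1/s}$ by \eqref{d2}. The others contribute at most $C\mass_0^{1/s}\le C\ell^{N-1}\bar\eta$ by \eqref{d1}.
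\end{proof}

\begin{proof}[Proof of Proposition~\ref{sweep}]
\emph{Step 1: an ordering of the lattice.} Let $2^{n_0}\ge\ell$. For $n\ge n_0$, Lemmas~\ref{eta} and~\ref{sphere} give integers $R_n\in(2^n,2^{n+1}]$ with $c_\ell(S(0,R_n))\le C(M/\ell)^{1/s}$. The shells $\Lambda_n=\{R_n<|z|_\infty\le R_{n+1}\}$ have mass at most $2M$.

We define $\tau:\Z\to\{0,1,2,\dots\}$ as follows. It vanishes on $\{|z|_\infty\le R_{n_0}\}$, and it numbers $\Lambda_{n_0},\Lambda_{n_0+1},\dots$ consecutively, each shell in the order given by Lemma~\ref{dissect}. For $j\ge1$ let
\[
\Phi_j=\{z\in\Z:\tau(z)\le j\text{ and }z\text{ has a neighbour }z'\text{ with }\tau(z')\ge j\},
\]
and let $\Phi_j^+$ be the set of neighbours of points of $\Phi_j$. If the point numbered $j$ lies in $\Lambda_n$, then $\Phi_j$ is contained in the union of $S(0,R_n)$, $S(0,R_{n+1})$ and a front of $\Lambda_n$. The values of $\eta$ at neighbours differ by a factor at most $e^{\sqrt N}$, so $c_\ell(\Phi_j^+)\le Cc_\ell(\Phi_j)$. It follows that $\Phi_j^+\subset\{|z|_\infty\ge2^{n_0}\}$ and
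\[
c_\ell(\Phi_j^+)\le C(M/\ell)^{1/s}+C\ell^{N-1}\sup_{|z|_\infty\ge2^{n_0}}\eta(z).
\]
Choosing first $\ell$ and then $n_0$ large, we obtain
\begin{equation}\label{front}
C_0\,c_\ell(\Phi_j^+)\le\tfrac14\quad\text{and}\quad\eta\le\eta_\ell\text{ on }\Phi_j^+\qquad\text{for all }j\ge1 .
\end{equation}

\emph{Step 2: the number of bumps.} The set $\Phi_1^+$ is finite. By Proposition~\ref{energy}(i) and the decay of $w$, the quantity $J(f(\mu))$ is bounded over all $\mu$ with $E(\supp\mu)\subset\Phi_1^+$, whatever the number of atoms. We fix $k\ge2$ such that this bound is at most $k-1$. We then fix an integer $T\ge2$ such that
\begin{equation}\label{far}
\eta(z)\le\min\Bigl\{\eta_0,\frac1{4kC_0}\Bigr\}\quad\text{whenever $z$ has a neighbour with }\tau\ge T .
\end{equation}

\emph{Step 3: the function $F$.} Let $0\le\chi\in C_c^\infty((-1,1)^N)$ satisfy $\sum_z\chi(\cdot-z)=1$. We say that $z$ is \emph{active} at $x$ if $\chi(x-z)>0$. The points active at $x$ are neighbours of one another, and of the point $z$ such that $x\in Q_z$.

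Choose $R>0$ such that $\tau\ge T$ at all points active at $x$ whenever $|x|>R$. Let $\psi$ be a smooth function with $\psi=0$ on $[0,R]$, $\psi'>0$ on $(R,\infty)$ and $\psi(+\infty)=+\infty$. Set
\[
F_0(x)=\sum_{z\in\Z}\min\{\tau(z),T\}\,\chi(x-z)+\psi(|x|).
\]
For $|x|>R$ we have $F_0=T+\psi(|x|)$. A small compactly supported perturbation of $F_0$ gives a Morse function $F$ that satisfies (i) and $|F-F_0|\le\frac13$. Let $t_0\in(\frac13,1)$ be a regular value of $F$.

Let $t\ge t_0$, let $j=\lceil t-\frac13\rceil\ge1$, and let $Y=\supp\mu\subset F^{-1}(t)$. Then $j-1<F_0<j+1$ on $Y$.

If $j<T$, then at each $x\in Y$ we have $\psi(|x|)=0$, some active point has $\tau\le j$, and some active point has $\tau\ge j$. Hence $E(Y)\subset\Phi_j^+$, and (ii) follows from \eqref{front} and Proposition~\ref{energy}(ii).

If $j\ge T$, then at each $x\in Y$ some active point has $\tau\ge T$. Now (ii) follows from \eqref{far} and Proposition~\ref{energy}(i).

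Finally, $t=t_0$ gives $j=1$, and (iii) follows from the choice of $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s4}

We assume throughout this section that \eqref{P} has no solution. We first show that the configurations of $k$ bumps on a large sphere carry a nonzero homology class, for every $k$. This is the induction of \cite{BCo,BL}. We give it in full, because we need it without any decay assumption. Proposition~\ref{sweep} will then show that one of these classes is zero.

Homology has coefficients in $\mathbb{Z}_2$. If $\mathcal C$ is a compact subset of an $n$-manifold $\mathcal M$, we denote by $[\mathcal M]_{\mathcal C}\in H_n(\mathcal M,\mathcal M\setminus\mathcal C)$ the unique class that restricts to the local generator at every point of $\mathcal C$.

Let $\mathcal B_k$ be the space of probability measures on $\Sph$ supported by at most $k$ points, with $\mathcal B_0=\emptyset$. The set $\mathcal M_k=\mathcal B_k\setminus\mathcal B_{k-1}$ is a manifold of dimension $d_k=kN-1$. The moments of order at most $2k$ identify $(\mathcal B_k,\mathcal B_{k-1})$ with a pair of compact semialgebraic sets, which can be triangulated. Since $\dim\mathcal B_{k-1}\le d_k-2$ when $k\ge2$, the sum of the simplices of dimension $d_k$ is a cycle. Its class $[\mathcal B_k]\in H_{d_k}(\mathcal B_k)$ restricts to the local generator at every point of $\mathcal M_k$.

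For $\rho$ large we define $f_\rho:\mathcal B_k\to\Sigma$ by
\[
f_\rho\Bigl(\sum_i\alpha_i\delta_{\theta_i}\Bigr)=f\Bigl(\sum_i\alpha_i\delta_{\rho\theta_i}\Bigr).
\]
Let $\mathcal O_{\rho,\delta}\subset\mathcal M_k$ be the open set of those $\mu$ for which \eqref{U} holds with $u=f_\rho(\mu)$ and $y_i=\rho\theta_i$.

\begin{lemma}\label{top}
For fixed $k$ we have $\limsup_{\rho\to\infty}\max_{\mathcal B_k}J\circ f_\rho\le k$. For each $\delta>0$ there is $\varepsilon_1>0$ such that $\{J\circ f_\rho\ge k-\varepsilon_1\}\subset\mathcal O_{\rho,\delta}$ when $\rho$ is large.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{energy}(i). Suppose that $\rho_n\to\infty$, $\mu_n\in\mathcal B_k$ and $J(f_{\rho_n}(\mu_n))\to k$. The sets $Y_n=\rho_n\supp\mu_n$ then satisfy $\frac1m\int w_{Y_n}^p\to k$. Since $\kappa(d)>0$ for all $d$, they eventually consist of $k$ points whose mutual distances tend to infinity. Along a subsequence the weights converge to some $\alpha_1,\dots,\alpha_k$, and by $(H_1)$,
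\[
k=\lim_{n\to\infty}J(f_{\rho_n}(\mu_n))=\Bigl(\sum_i\alpha_i^2\Bigr)^{\frac p{p-2}}\Bigl(\sum_i\alpha_i^p\Bigr)^{-\frac2{p-2}} .
\]
This is the case of equality in H\"older's inequality, so all the $\alpha_i$ equal $1/k$. Hence $\mu_n\in\mathcal O_{\rho_n,\delta}$ for large $n$, which proves the second claim.
\end{proof}

\begin{lemma}\label{centres}
For each $k\ge1$ there are $L>0$ and $\delta\in(0,\frac1{8L})$ with the following property. To every $u\in\mathcal U^k_{2\delta}$ one can continuously associate an unordered set of $k$ \emph{centres}, so that each ball $B(y_i,L)$ contains exactly one of them whenever $y_1,\dots,y_k$ satisfy \eqref{U} with $2\delta$ in place of $\delta$.
\end{lemma}

\begin{proof}
Let $\lambda=(w*w)(0)$, and choose $L$ such that $w*w\le\lambda/(4k)$ outside $B(0,L)$. If $\delta$ is small, the continuous function $(\sqrt{km}\,u*w-\lambda/2)_+$ is positive at each $y_i$ and vanishes outside the balls $B(y_i,L)$. Its positivity set splits into $k$ classes under the relation $|x-x'|<2L$, and this splitting does not depend on the choice of the $y_i$. The centres are the barycentres of the function on these classes.
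\end{proof}

\begin{lemma}\label{deform}
Let $k-1<a<k<b<k+1$ and $\delta>0$. For every small $\varepsilon>0$, the set $X=J^{k-\varepsilon}\cup\mathcal U^k_{2\delta}$ satisfies
\begin{itemize}
\item[(i)] $h_t(\mathcal U^k_\delta\cap J^{k+\varepsilon})\subset X$ for all $t\ge0$;
\item[(ii)] $h_{t_*}(J^b)\subset X$ for some $t_*>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{PS}, $\|\nabla J\|_V\ge\sigma>0$ on $\{a\le J\le b\}\setminus\mathcal U^k_\delta$. Let $\varepsilon\le\min\{k-a,b-k,\gamma\sigma\delta/2\}$. A trajectory that goes from $\mathcal U^k_\delta$ to the complement of $\mathcal U^k_{2\delta}$ covers a $\|\cdot\|_V$-length at least $\gamma\delta$ outside $\mathcal U^k_\delta$. If it stays in $\{a\le J\le b\}$, then $J$ decreases by at least $\gamma\sigma\delta\ge2\varepsilon$. This proves (i).

By Lemma~\ref{PS} again, $\|\nabla J\|_V$ has a positive lower bound on $\{k-\varepsilon\le J\le b\}\setminus(\mathcal U^k_\delta\cap J^{k+\varepsilon})$. Within a uniform time, every trajectory starting in $J^b$ thus enters $J^{k-\varepsilon}$ or $\mathcal U^k_\delta\cap J^{k+\varepsilon}$, and (ii) follows from (i).
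\end{proof}

\begin{proposition}\label{nonzero}
Let $k\ge1$ and $k-1<a<k<b<k+1$. For all large $\rho$, the class $(f_\rho)_*[\mathcal B_k]$ is nonzero in $H_{d_k}(J^b,J^a)$.
\end{proposition}

\begin{proof}
We argue by induction on $k$. Take $\delta$ from Lemma~\ref{centres}. Take $\varepsilon\le\min\{\varepsilon_1,k-a,b-k\}$ small enough for Lemma~\ref{deform}, and set
\[
A=J^{k-\varepsilon},\qquad\mathcal U=\mathcal U^k_{2\delta},\qquad X=A\cup\mathcal U,\qquad\mathcal O=\mathcal O_{\rho,\delta}.
\]
For large $\rho$, Lemma~\ref{top} shows that $f_\rho(\mathcal B_k)\subset J^{k+\varepsilon}$ and that the compact set $\mathcal C=\{J\circ f_\rho\ge k-\varepsilon\}$ is contained in $\mathcal O$. Suppose that $(f_\rho)_*[\mathcal B_k]=0$ in $H_{d_k}(J^b,J^a)$.

\emph{Step 1: localization.} By Lemma~\ref{deform}, $h_{t_*}$ maps $(J^b,J^a)$ into $(X,A)$, and $h_t\circ f_\rho$ is a homotopy in $X$. Hence $(f_\rho)_*[\mathcal B_k]=0$ in $H_{d_k}(X,A)$. As $A$ and $\mathcal U$ are open, excision gives
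\begin{equation}\label{z1}
(f_\rho)_*[\mathcal O]_{\mathcal C}=0\qquad\text{in }H_{d_k}(\mathcal U,\mathcal U\cap A).
\end{equation}

\emph{Step 2: fixing one direction.} Let $\pi:\widetilde{\mathcal U}\to\mathcal U$ be the $k$-fold covering formed by the pairs $(u,x)$ where $x$ is a centre of $u$, and let $\vartheta(u,x)=x/|x|$. Let $o$ generate $H^{N-1}(\Sph)$, and let $\operatorname{tr}$ be the transfer, which sends a singular simplex to the sum of its lifts. We define
\[
\Theta:H_{d_k}(\mathcal U,\mathcal U\cap A)\to H_{d_k-N+1}(\mathcal U,\mathcal U\cap A),\qquad
\Theta\xi=\pi_*(\vartheta^*o\frown\operatorname{tr}\xi).
\]
The pullback of $\pi$ by $f_\rho|_{\mathcal O}$ is the covering $\widetilde{\mathcal O}=\{(\mu,\theta):\mu\in\mathcal O,\ \theta\in\supp\mu\}$. The centre associated with $\theta$ is within distance $L<\rho$ of $\rho\theta$, so the pullback of $\vartheta$ is homotopic to the submersion $(\mu,\theta)\mapsto\theta$.

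Fix $e\in\Sph$. The fibre of this submersion over $e$ is Poincar\'e dual to the pullback of $o$. It projects homeomorphically onto $\mathcal D\cap\mathcal O$, where $\mathcal D=\{\mu\in\mathcal M_k:e\in\supp\mu\}$. Also, the transfer of $[\mathcal O]_{\mathcal C}$ is the fundamental class of $\widetilde{\mathcal O}$ along the preimage of $\mathcal C$. By naturality of the transfer and of the cap product, applying $\Theta$ to \eqref{z1} gives
\begin{equation}\label{z2}
(f_\rho)_*[\mathcal D]_{\mathcal C\cap\mathcal D}=0\qquad\text{in }H_{(k-1)N}(X,A).
\end{equation}

\emph{Step 3: removing one bump.} If $k=1$, then $A=\emptyset$ and $\mathcal C=\mathcal B_1$ by Lemma~\ref{PS}. In this case \eqref{z2} says that a point is zero in $H_0(X)$, which is false.

Let $k\ge2$. The cone over $\mathcal B_{k-1}$ carries a class $\xi$, relative to its base, with $\partial\xi=[\mathcal B_{k-1}]$. We map this cone to $\mathcal B_k$ by $q(\nu,t)=(1-t)\nu+t\delta_e$. The set $q^{-1}(\mathcal M_k)$ is open in $\mathcal M_{k-1}\times(0,1)$, and $q$ maps it homeomorphically onto $\mathcal D$. Since $\mathcal C\subset\mathcal M_k$, excision identifies $(f_\rho\circ q)_*\xi$ with the class in \eqref{z2}. Taking the boundary, we find
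\[
(f_\rho)_*[\mathcal B_{k-1}]=0\qquad\text{in }H_{d_{k-1}}(J^{k-\varepsilon}).
\]
For large $\rho$ this contradicts the induction hypothesis for the pair $(J^{k-\varepsilon},J^{k-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $k$, $F$ and $t_0$ be given by Proposition~\ref{sweep}, and let $a=k-\frac12$ and $b=k+\frac12$. We take $\rho$ so large that Proposition~\ref{nonzero} applies and that $\rho\Sph=F^{-1}(t_1)$ for a regular value $t_1>t_0$.

Let $\mathcal Z$ be the set of probability measures supported by exactly $k$ points $y_1,\dots,y_k$ with
\[
F(y_1)=\dots=F(y_k)\in[t_0,t_1].
\]
At most one of the $y_i$ is a critical point of $F$, so these $k-1$ equations have independent differentials. As $t_0$ and $t_1$ are regular values, $\mathcal Z$ is a manifold with boundary of dimension $kN=d_k+1$. Its boundary is the disjoint union of the part $\partial_0\mathcal Z$ carried by $F^{-1}(t_0)$ and of the part $\partial_1\mathcal Z$ carried by $\rho\Sph$. We identify the latter with $\mathcal M_k$.

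The closure of $\mathcal Z$ in the space of measures is compact. The measures added in the closure have fewer than $k$ atoms and are carried by a level set $F^{-1}(t)$ with $t\ge t_0$. By Proposition~\ref{sweep}(ii), they satisfy $J\circ f\le k-\frac34<a$. Hence
\[
\mathcal C=\{\mu\in\mathcal Z:J(f(\mu))\ge a\}
\]
is compact. By Proposition~\ref{sweep}(iii), it does not meet $\partial_0\mathcal Z$. The boundary of the fundamental class of $\mathcal Z$ along $\mathcal C$ is therefore $[\mathcal M_k]_{\mathcal C\cap\mathcal M_k}$, and this class vanishes in $H_{d_k}(\mathcal Z,\mathcal Z\setminus\mathcal C)$.

By Proposition~\ref{sweep}(ii) again, $f$ maps $(\mathcal Z,\mathcal Z\setminus\mathcal C)$ into $(J^b,J^a)$. We conclude that
\[
(f_\rho)_*[\mathcal B_k]=f_*[\mathcal M_k]_{\mathcal C\cap\mathcal M_k}=0\qquad\text{in }H_{d_k}(J^b,J^a).
\]
This contradicts Proposition~\ref{nonzero}, so \eqref{P} has a solution.
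\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assumption $(H_1)$ holds with $r=2$ if $N=2$ and with $r=\frac32$ if $N=3$. Assumption $(H_3)$ follows from H\"older's inequality.

Suppose that the quadratic form is positive on $H^1(\R)\setminus\{0\}$. By \eqref{compact}, it is represented in $H^1(\R)$ by a compact perturbation of the identity, so it is coercive. Thus $(H_2)$ holds and Theorem~\ref{thm1} gives a solution.

Conversely, let $u$ solve \eqref{P}, and let $\varphi\in C_c^\infty(\R)$ and $\varepsilon>0$. We test the equation against $\varphi^2/(u+\varepsilon)$. Picone's inequality $\nabla u\cdot\nabla\frac{\varphi^2}{u+\varepsilon}\le|\nabla\varphi|^2$ gives
\[
\int_{\R}\frac{u^{p-1}}{u+\varepsilon}\varphi^2\le\int_{\R}|\nabla\varphi|^2+V\frac u{u+\varepsilon}\varphi^2 .
\]
Letting $\varepsilon\to0$, we obtain $\int_{\R}u^{p-2}\varphi^2\le\int_{\R}|\nabla\varphi|^2+V\varphi^2$. By density this holds for every $\varphi\in H^1(\R)$, and the left-hand side is positive unless $\varphi=0$.
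\end{proof}

\end{document}
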